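\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{\Alph{lemma}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Posterior Probabilities: Optimism on\\ Partially Ordered States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A signal about an unknown state is about to be announced, and Alice will use it to update her probability $Q_\Gamma$ of a set of states $\Gamma$. Carroll, who has a prior of his own, tries to forecast $Q_\Gamma$. He is ``optimistic'' if his forecast dominates Alice's in the likelihood ratio order, whatever the signaling structure.

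Hart and Rinott (2020; henceforth HR), from whom we borrow the question and the characters, found the optimistic priors in two cases, both with finitely many states. If all signaling structures are allowed, these priors are the \emph{$\Gamma$-strengthenings} $a\pi^\Gamma+(1-a)\pi$, $0\le a\le1$, where $\pi$ is Alice's prior and $\pi^\Gamma=\pi(\cdot|\Gamma)$ (their Proposition 3). If the states lie on a line, the signals have monotone likelihood ratios, and optimism is required for all upper sets together, they are all the priors that dominate $\pi$ in the likelihood ratio order (their Proposition 4).\footnote{The comparison of expectations when Carroll knows $\Gamma$ is in Mailath and Samuelson (2006) and Francetich and Kreps (2014). The closest further work is Kartik, Lee, and Suen (2021), on expected posterior means with totally ordered states; see Section \ref{s:weak}. Hart and Rinott (2022) study sequences of observations. We know of no earlier characterization of optimism for partial orders.}

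Now let the state have several components, such as a firm's demand and its efficiency, so that only some pairs of states can be compared. Who is optimistic then? We answer this for every partial order on a finite set, and for arbitrary Borel sets of vectors. The answer covers every set $\Gamma$, and indeed every posterior mean, and it allows Carroll to be compared with a third agent. It turns out that he must hold a $\Gamma$-strengthening unless \emph{every} state in $\Gamma$ lies above \emph{every} state outside it, or the reverse. The two results of HR are the extreme cases.

One may suspect that such rigidity is due to the strength of the likelihood ratio order. We therefore also determine, for finitely many states, exactly when it persists under first-order stochastic dominance, and exactly when it persists if only expectations are compared. The three criteria are all different.

Complete proofs follow the text, in the Supplementary Material.

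\section{Optimism}\label{s:opt}

The set of states $\Theta$ is a Borel subset of $\RR^d$, $1\le d\le\infty$, ordered coordinatewise.\footnote{Every countable partially ordered set has this form: map $\theta$ to $(\one_{\theta'\le\theta})_{\theta'\in\Theta}$. Sets and functions are Borel, and ``increasing'' has its weak meaning.} A \emph{signaling structure} consists of a finite set $S\subset\RR$ and probabilities $\sigma(s|\theta)$. It has the \emph{monotone likelihood ratio property (MLRP)} if
\[
\sigma(s'|\theta')\,\sigma(s|\theta)\ \ge\ \sigma(s|\theta')\,\sigma(s'|\theta)
\qquad\text{whenever } s<s'\text{ and }\theta\le\theta'.
\]
An example is a rounded report of an increasing index of the state plus normal noise. When no two states are comparable, MLRP is no restriction at all.\footnote{See Milgrom (1981) for MLRP, and Karlin and Rinott (1980) and Whitt (1982) for multivariate likelihood ratio orders.}

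Alice, Bob, and Carroll have arbitrary priors $\pi$, $\wh\pi$, and $\wt\pi$, which induce $\PP$, $\wh\PP$, and $\wt\PP$. We require $\PP(s)>0$ for all $s$, so that Alice's posterior $\mu_s$ is defined. Fix a $\pi$-integrable function $f$ that is not $\pi$-a.s.\ constant, and let $M(s)=\EE[f|s]$ be Alice's posterior mean. For $f=\one_\Gamma$, where $0<p:=\pi(\Gamma)<1$, this is $Q_\Gamma(s)$. Two definitions are needed.

$\bullet$ Carroll is \emph{more optimistic than Bob} if $(M,\wt\PP)\ge_{\rm lr}(M,\wh\PP)$ for every MLRP structure; that is, $\wt\PP(M=m')\wh\PP(M=m)\ge\wt\PP(M=m)\wh\PP(M=m')$ for all $m<m'$. When $\wh\pi=\pi$ and $f=\one_\Gamma$, we call Carroll, and his prior, \emph{$\Gamma$-optimistic}.

$\bullet$ A function $\varphi$ is \emph{layered} under a probability $\rho$ if $\varphi(\theta)<\varphi(\theta')$ implies $\theta\le\theta'$ for $\rho\otimes\rho$-almost all pairs. A set is a \emph{top set} if its indicator is layered under $\pi$.

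On a finite set with full support, a layered function is an increasing function that gives equal values to incomparable states. Put $\rho=(\wt\pi+\wh\pi)/2$ and $\ell=d\wt\pi/d\rho$; thus $\ell$ is an increasing transform of the likelihood ratio of Carroll's prior to Bob's.

\begin{proposition}\label{p:main}
Let $\wt\pi\ne\wh\pi$. Carroll is more optimistic than Bob if and only if one of the following holds:

(A) $\wt\pi=(1+b(f-\EE f))\,\pi$ and $\wh\pi=(1+c(f-\EE f))\,\pi$ for some reals $b>c$;

(B) $f$ is layered under $\pi$, and $\ell$ is layered under $\rho$;

(C) $-f$ is layered under $\pi$, and $-\ell$ is layered under $\rho$.

\noindent For the ``only if'' part it suffices to use structures with four signals.
\end{proposition}

\begin{proof}[Proof outline]
Two nearly identical signals show that $f$ and $\ell$ cannot have covariances of opposite signs with an increasing function, under any of a connected family of posteriors. If the covariance with $f$ takes both signs at some posterior, the two covariances are proportional there, and this leads to (A). Otherwise there is one sign throughout the family. Posteriors that concentrate on two incomparable or adjacent states then give (B) or (C).
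\end{proof}

No absolute continuity is assumed; in (A) it is part of the conclusion. For a set $\Gamma$ we get:

\begin{corollary}\label{c:sets}
(i) If neither $\Gamma$ nor its complement is a top set, the $\Gamma$-optimistic priors are exactly the $\Gamma$-strengthenings. This is so for every $\Gamma$ when $\pi$ has a positive density on an open box in $\RR^d$, $2\le d<\infty$.

Let now $\Theta$ be finite and let $\pi$ have full support.

(ii) If $\Gamma$ is a top set, the $\Gamma$-optimistic priors form the convex hull of the $\pi^\Delta$ over all nonempty top sets $\Delta$. If the complement of $\Gamma$ is a top set, the same holds with the order reversed.

(iii) Some $\wt\pi\neq\pi$ is $\Gamma$-optimistic for all upper sets $\Gamma\ne\emptyset,\Theta$ if and only if the order is total.
\end{corollary}

With no comparable states, (i) is Proposition 3 of HR. On a line the top sets are the upper sets, and (ii) gives the characterization in their Proposition 4. It also shows that optimism about one upper set already implies optimism about all of them. By (iii), one incomparable pair of states is enough to destroy their monotonic optimism.

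For instance, let $\Theta=\{0,1\}^2$, and let $\Gamma$ be the event that the first component is high. If Carroll knows that both components are high, he is not $\Gamma$-optimistic, whatever Alice's full-support prior is.

\subsection{General Prices}

HR also ask about an asset whose price $R(\mu_s)$ depends on the whole posterior, and they treat prices that respect stochastic dominance on a line. Neither the line nor monotonicity is needed for a similar dichotomy. Let $\Theta$ be finite, let $\pi$ have full support, and put $h=\wt\pi/\pi$. Call a structure \emph{positive} if $\sigma(s|\theta)>0$ for all $s$ and $\theta$.

\begin{proposition}\label{p:price}
Let $\wt\pi\ne\pi$, and let $R$ be a nonconstant real-analytic function on the open simplex of beliefs. Then $(R(\mu_s),\wt\PP)\ge_{\rm lr}(R(\mu_s),\PP)$ for every positive MLRP structure if and only if one of the following holds:

(A) $R(\mu)=\psi(h\cdot\mu)$ for an increasing function $\psi$;

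(B) $h$ is layered, and $R(\mu_s)$ increases in $s$ in every such structure;

(C) $-h$ is layered, and $R(\mu_s)$ decreases in $s$ in every such structure.
\end{proposition}

Since $h\cdot\mu_s=\wt\PP(s)/\PP(s)$, optimism has only two sources. Either the price is an increasing function of Carroll's likelihood ratio, or the two always move with the signal in the same direction.

\section{Weaker Dominance}\label{s:weak}

In this section $\Theta$ has $n$ states, $3\le n<\infty$, and $\pi$ has full support. We weaken $\Gamma$-optimism in two steps.

$\bullet$ Carroll is \emph{st-optimistic} if $\wt\PP(Q_\Gamma\ge q)\ge\PP(Q_\Gamma\ge q)$ for every $q$ and every MLRP structure.

$\bullet$ Carroll is \emph{mean-optimistic} if $\wt\EE[Q_\Gamma]\ge p$ for every MLRP structure.

Every $\Gamma$-strengthening has both properties. HR note that with unrestricted signals no other prior is st-optimistic. For upper sets on a line, in contrast, first-order dominance of the priors suffices, and is essentially necessary, for the comparison of means (Kartik, Lee, and Suen 2021). When exactly do the weaker notions admit anything besides strengthenings?

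Call an upper set $U$ \emph{favorable}, \emph{neutral}, or \emph{unfavorable} according as $\Cov_\pi(\one_\Gamma,\one_U)$ is positive, zero, or negative, and \emph{nontrivial} if $U\ne\emptyset,\Theta$. Say that $\Gamma$ is \emph{strictly aligned} if the nontrivial upper sets are all favorable or all unfavorable. Two sets are \emph{nested} if one contains the other.

\begin{proposition}\label{p:st}
If $\Gamma$ is strictly aligned, the set of st-optimistic priors has nonempty interior in the simplex. Otherwise it consists exactly of the $\Gamma$-strengthenings.
\end{proposition}

\begin{proposition}\label{p:mean}
A mean-optimistic prior that is not a $\Gamma$-strengthening exists if and only if either

(i) $\Gamma$ is strictly aligned; or

(ii) favorable and unfavorable sets do not both occur, and some nontrivial neutral set is nested with every neutral set.
\end{proposition}

\begin{proof}[Proof outline]
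Upper sets of both signs force a strengthening already with two signals. A neutral set lets us insert a rare signal between two signals that say almost nothing about $\Gamma$, and this yields the remaining necessary conditions. Under strict alignment, the movement of $Q_\Gamma$ bounds the movement of the whole posterior, and so optimism survives small changes in Carroll's prior. Under (ii) there is no such bound. We show instead that the posterior of the distinguished neutral set has covariance at least $-\lambda\operatorname{Var}(Q_\Gamma)$ with $Q_\Gamma$, where $\lambda$ does not depend on the signaling structure.
\end{proof}

By Corollary \ref{c:sets}, the $\Gamma$-optimistic priors always form a polytope. It would be natural to hope for such a description under the weaker notions too, but for expectations it fails, even on a line.

\medskip\noindent\textbf{Example.} Take $\Theta=\{1,2,3,4\}$ with its usual order, $\pi$ uniform, and $\Gamma=\{2,4\}$. The set $\{3,4\}$ is neutral, so only the strengthenings are st-optimistic. Put
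\[
a=\wt\pi(2)-\wt\pi(1),\qquad b=\wt\pi(4)-\wt\pi(3),\qquad c=\wt\pi(\{3,4\})-\wt\pi(\{1,2\}).
\]
Then Carroll is mean-optimistic if and only if
\begin{equation}\label{eq:cone}
a\ge0,\qquad b\ge0,\qquad 2c\ge\bigl(\sqrt a-\sqrt b\,\bigr)^2 .
\end{equation}

Propositions \ref{p:st} and \ref{p:mean} decide in every finite case whether there are optimists other than the strengthenings. When there are, we do not have a general formula for the whole set.

\section*{References}
\begin{list}{}{\leftmargin1.8em\itemindent-1.8em\itemsep0pt}
\item Francetich, A. and D. Kreps (2014), ``Bayesian Inference Does Not Lead You Astray\ldots\ On Average,'' \emph{Economics Letters} 125, 444--446.
\item Hart, S. and Y. Rinott (2020), ``Posterior Probabilities: Dominance and Optimism,'' \emph{Economics Letters} 194, 109352; arXiv:2209.11601.
\item Hart, S. and Y. Rinott (2022), ``Posterior Probabilities: Nonmonotonicity, Asymptotic Rates, Log-Concavity, and Tur\'an's Inequality,'' \emph{Bernoulli} 28; arXiv:2209.11728.
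\item Kamenica, E. and M. Gentzkow (2011), ``Bayesian Persuasion,'' \emph{American Economic Review} 101, 2590--2615.
\item Karlin, S. (1968), \emph{Total Positivity}, Stanford University Press.
\item Karlin, S. and Y. Rinott (1980), ``Classes of Orderings of Measures and Related Correlation Inequalities. I,'' \emph{Journal of Multivariate Analysis} 10, 467--498.
\item Kartik, N., F. X. Lee, and W. Suen (2021), ``Information Validates the Prior: A Theorem on Bayesian Updating and Applications,'' \emph{American Economic Review: Insights} 3, 165--182; arXiv:2005.05714.
\item Mailath, G. and L. Samuelson (2006), \emph{Repeated Games and Reputations}, Oxford University Press.
\item Milgrom, P. (1981), ``Good News and Bad News: Representation Theorems and Applications,'' \emph{Bell Journal of Economics} 12, 380--391.
\item Whitt, W. (1982), ``Multivariate Monotone Likelihood Ratio and Uniform Conditional Stochastic Order,'' \emph{Journal of Applied Probability} 19, 695--701.
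\end{list}

\newpage
\begin{center}{\Large\textbf{Supplementary Material}}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Optimism}

We start with two lemmas. The first plays the role of the theorem of the alternative in HR.

\begin{lemma}\label{l:sign}
Let $A$ and $B$ be linear functionals with $A(\xi)B(\xi)\ge0$ on a convex cone. If $A$ takes both signs on the cone, then $B=cA$ there for some $c\ge0$. If $A$ is nonnegative and not identically zero on the cone, then $B\ge0$ there.
\end{lemma}

\begin{proof}
Take any $\xi_\pm$ in the cone with $A(\xi_\pm)=\pm1$. Since $A(t\xi_++\xi_-)=t-1$, letting $t\to1$ from both sides gives $B(\xi_+)=-B(\xi_-)$. This common value $c\ge0$ is therefore independent of the choice of $\xi_\pm$, and $B=cA$ wherever $A\neq0$. If $A(\xi)=0$, apply this to $\xi+\xi_+$. For the second claim, let $t\downarrow0$ in $B(\xi+t\xi_+)\ge0$.
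\end{proof}

Let $\K$ be the cone of bounded increasing functions on $\Theta$. For a probability $\rho$ and $u,v\in\K$, let $\rho_{u,v}$ be the probability whose density with respect to $\rho$ is proportional to
\[
a_{u,v}=\frac1{e^{-u}+2+e^{v}} .
\]
For upper sets $V\subset U$, the choice $u=-j\one_{\Theta\setminus U}$, $v=j\one_V$ gives
\begin{equation}\label{eq:loc}
a_{u,v}\to\tfrac14\one_{U\setminus V}\quad\text{boundedly as }j\to\infty .
\end{equation}
The upper sets are closed under intersection and generate the Borel sets, so a finite signed measure is determined by its values on them. Hence
\begin{equation}\label{eq:nz}
\Cov_{\rho_{u,v}}(\varphi,\cdot)\text{ vanishes on }\K\text{ only if }\varphi\text{ is }\rho\text{-a.s.\ constant.}
\end{equation}

\begin{lemma}\label{l:lay}
Let $\varphi$ be $\rho$-integrable.

(a) If $\varphi$ is layered under $\rho$, then for every MLRP structure and $s<s'$,
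\[
\textstyle\int\varphi\,\sigma(s'|\cdot)\,d\rho\int\sigma(s|\cdot)\,d\rho\ \ge\ \int\varphi\,\sigma(s|\cdot)\,d\rho\int\sigma(s'|\cdot)\,d\rho .
\]

(b) $\varphi$ is layered under $\rho$ if and only if $\Cov_{\rho_{u,v}}(\varphi,\xi)\ge0$ for all $u,v,\xi\in\K$.

(c) If neither $\varphi$ nor $-\varphi$ is layered, then $\Cov_{\rho_{u,v}}(\varphi,\cdot)$ takes both signs on $\K$ for some $u,v\in\K$.
\end{lemma}

\begin{proof}
(a) This is the usual composition argument (Karlin 1968). The difference of the two sides is the integral of
\[
[\varphi(\theta')-\varphi(\theta)]\,[\sigma(s'|\theta')\sigma(s|\theta)-\sigma(s|\theta')\sigma(s'|\theta)]
\]
over the pairs with $\varphi(\theta)<\varphi(\theta')$, and almost all such pairs have $\theta\le\theta'$.

(b) If $\varphi$ is layered, then $[\varphi(\theta')-\varphi(\theta)][\xi(\theta')-\xi(\theta)]\ge0$ almost everywhere, so the covariances are nonnegative. Conversely, if they are nonnegative, (\ref{eq:loc}) gives
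\begin{equation}\label{eq:cond}
\Cov_\rho(\varphi,\xi\mid U\setminus V)\ge0
\end{equation}
for all $\xi\in\K$ and all upper sets $V\subset U$ with $\rho(U\setminus V)>0$.

Enumerate the sets $\{\theta:\theta_i>r\}$, $r$ rational, as $U_1,U_2,\dots$, and let $T_N=(\one_{U_1},\dots,\one_{U_N})$. Let $J\subset\{0,1\}^N$ be the set of values that $T_N$ takes with positive probability, and put $\varphi_N(j)=\EE_\rho[\varphi|T_N=j]$ for $j\in J$. Suppose that $j,k\in J$ are incomparable, or that $j<k$ with no element of $J$ between them. Let $U=\{T_N\ge j\}\cup\{T_N\ge k\}$, and let $V$ be the union of the sets $\{T_N\ge w\}$ over all $w\in J\setminus\{j,k\}$ that lie above $j$ or $k$. Up to a null set, $U\setminus V=\{T_N\in\{j,k\}\}$. Taking $\xi=\one_{T_N\ge k}$ in (\ref{eq:cond}) gives $\varphi_N(j)\le\varphi_N(k)$.

Thus $\varphi_N$ is increasing on $J$ and gives equal values to incomparable points; that is, $\varphi_N(j)<\varphi_N(k)$ implies $j<k$. By martingale convergence, $\varphi_N(T_N)\to\varphi$ almost surely. Outside a null set, $\varphi(\theta)<\varphi(\theta')$ therefore implies $T_N(\theta)\le T_N(\theta')$ for all large $N$, and so $\theta\le\theta'$.

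(c) By (b), the functional takes a negative value for some pair $(u,v)$ and a positive value for some pair. On the segment joining these pairs, the set where it takes a negative value and the set where it takes a positive value are open. They cover the segment by (\ref{eq:nz}), and so they intersect.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{Sufficiency.} Summing over level sets of $M$, it is enough to show that $M(s)<M(s')$ implies $\wt\PP(s')\wh\PP(s)-\wt\PP(s)\wh\PP(s')\ge0$. Under (A) this difference equals $(b-c)\PP(s)\PP(s')(M(s')-M(s))$. Under (B), Lemma \ref{l:lay}(a) for $f$ shows that $s<s'$. Since $\wt\pi=\ell\rho$ and $\wh\pi=(2-\ell)\rho$, Lemma \ref{l:lay}(a) for $\ell$ then gives the inequality. Case (C) is symmetric.

\emph{Necessity.} For $u_1,u_2,u_3\in\K$, consider the MLRP structure
\begin{equation}\label{eq:fam}
\sigma(s|\theta)\ \propto\ \exp\bigl(u_1(\theta)+\dots+u_s(\theta)\bigr),\qquad s=0,1,2,3,
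\end{equation}
and put $L(s)=\EE_\rho[\ell|s]=2\wt\PP(s)/(\wt\PP(s)+\wh\PP(s))$.\footnote{HR use four signals to isolate two adjacent states on a line. The family (\ref{eq:fam}) is a smooth version of their device.} We claim that
\begin{equation}\label{eq:como}
(M(s')-M(s))\,(L(s')-L(s))\ge0\qquad\text{for all }s,s'.
\end{equation}
If the four values of $M$ are distinct, this is the assumed dominance.

To deal with ties, use (\ref{eq:nz}) to choose $\xi_0\in\K$ with $\Cov_\pi(f,\xi_0)\ne0$. For $u_1=u_2=u_3=\eps\xi_0$ we have $M(s)=\EE f+\eps(s-\frac32)\Cov_\pi(f,\xi_0)+o(\eps)$, so there are no ties for small $\eps>0$. Join any given $(u_1,u_2,u_3)$ to such a point by a segment. Along it each $M(s)$ is real-analytic, because the $u_i$ are bounded and so $\sigma$ extends holomorphically and boundedly to a complex strip. Ties thus occur at only finitely many points of the segment, and (\ref{eq:como}) follows by continuity.

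Now take $(u_1,u_2,u_3)=(u,\eps\xi,v)$ and let $\eps\downarrow0$. Then $\sigma(1|\cdot)\to a_{u,v}$ uniformly, and $\sigma(2|\cdot)=e^{\eps\xi}\sigma(1|\cdot)$. Dividing (\ref{eq:como}) for the signals $1$ and $2$ by $\eps^2$, we obtain
\begin{equation}\label{eq:key}
\Cov_{\pi_{u,v}}(f,\xi)\,\Cov_{\rho_{u,v}}(\ell,\xi)\ge0\qquad\text{for all }u,v,\xi\in\K .
\end{equation}
If $f$ is layered, the first factor is nonnegative and, by (\ref{eq:nz}), not identically zero in $\xi$. By Lemma \ref{l:sign} the second factor is nonnegative, and Lemma \ref{l:lay}(b) gives (B). If $-f$ is layered we get (C) in the same way.

Otherwise, the first factor takes both signs for some $(u,v)$, by Lemma \ref{l:lay}(c). Put $m=\int f\,d\pi_{u,v}$ and $l=\int\ell\,d\rho_{u,v}$. By Lemma \ref{l:sign}, the signed measure $(\ell-l)\rho_{u,v}$ is a multiple of $(f-m)\pi_{u,v}$. The multiple is nonzero, since $\wt\pi\ne\wh\pi$ means that $\ell$ is not constant. Dividing by $a_{u,v}$ gives
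\begin{equation}\label{eq:span}
(f-m)\pi\in\operatorname{span}\{\rho,\ell\rho\}=\operatorname{span}\{\wt\pi,\wh\pi\}.
\end{equation}
As a function of $(u,v)$, the mean $m$ is not constant: it equals $\EE f$ at $(0,0)$, and by (\ref{eq:loc}) it can approach $\EE[f|U]$ for an upper set $U$ with $\Cov_\pi(f,\one_U)\ne0$. It is also analytic along segments. Hence there is a nearby pair at which both signs still occur and the mean is some $m'\ne m$, and (\ref{eq:span}) holds for $m'$ as well.

The linearly independent measures $\pi$ and $f\pi$ therefore lie in $\operatorname{span}\{\wt\pi,\wh\pi\}$, and so they span it. Since all priors have total mass $1$, the priors have the form in (A), with $b\ne c$. The formula in the sufficiency part, applied to a structure without ties, gives $b>c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sets}]
(i) Only (A) is possible, with $c=0$. It reads $\wt\pi=bp\,\pi^\Gamma+(1-bp)\pi$, and $\wt\pi\ge0$ gives $bp\le1$. On a box, a layered function has equal values at almost every incomparable pair. For any two points, there is a nonempty open set of points incomparable to both. By Fubini's theorem the function is almost everywhere constant.

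(ii) Here (C) is impossible, and $\ell=2h/(1+h)$ with $h=\wt\pi/\pi$. So (B) says that all the sets $\{h\ge t\}$ are top sets. Equivalently, $h$ is a nonnegative combination of indicators of top sets, i.e., $\wt\pi$ lies in the stated convex hull. The hull contains the priors in (A). Reversing the orders of $\Theta$ and $S$ preserves MLRP and gives the second statement.

(iii) For a total order use (ii). If $\theta_1$ and $\theta_2$ are incomparable, then (i) applies to both sets $\Gamma_i=\{\theta:\theta\ge\theta_i\}$. An optimistic $\wt\pi\ne\pi$ would give $\Gamma_1=\{h>1\}=\Gamma_2$, which is false.
\end{proof}

\subsection{General Prices}

\begin{proof}[Proof of Proposition \ref{p:price}]
Put $L(s)=h\cdot\mu_s=\wt\PP(s)/\PP(s)$. In each of the three cases, $R(\mu_s)<R(\mu_{s'})$ implies $L(s)\le L(s')$ (use Lemma \ref{l:lay}(a) for (B) and (C)). This proves sufficiency.

For necessity, note that the positive structures on $\{0,\dots,k\}$ are given by the formula in (\ref{eq:fam}) with $u_1,\dots,u_k\in\RR^\Theta$, and that MLRP means $u_i\in\K$ for all $i$. For $s\neq s'$, the analytic function $R(\mu_s)-R(\mu_{s'})$ of these parameters is not identically zero. Indeed, by making $s$ rare we can give $\mu_s$ any interior value while all other posteriors approach $\pi$. Since $\K$ is the closure of its interior, the MLRP structures with no ties in $R(\mu_s)$ are dense among the MLRP structures. The same holds for $L$. By continuity,
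\[
(R(\mu_{s'})-R(\mu_s))\,(L(s')-L(s))\ge0
\]
in every positive MLRP structure. If $h$ is layered, then $L$ is strictly increasing on a dense set of structures, and (B) follows. If $-h$ is layered we get (C).

Suppose that neither is layered. Extend $R$ homogeneously of degree $0$. As in (\ref{eq:key}),
\begin{equation}\label{eq:grad}
\Cov_\nu(h,\xi)\,\Cov_\nu(\nabla R(\nu),\xi)\ge0\qquad\text{for }\nu=\pi_{u,v}\text{ and }u,v,\xi\in\K .
\end{equation}
By Lemma \ref{l:lay}(c), the first factor takes both signs for all $(u,v)$ in a nonempty open subset of the interior of $\K^2$. The corresponding $\nu$ form an open subset of the simplex, because $(u,v)\mapsto\pi_{u,v}$ is an open map. On this subset $\nabla R(\nu)\in\operatorname{span}\{\one,h\}$, by Lemma \ref{l:sign}. So the derivatives of $R$ along the level sets of $h\cdot\mu$ vanish there, and by analyticity they vanish everywhere. These level sets are convex, so $R(\mu)=\psi(h\cdot\mu)$ with $\psi$ differentiable on $(\min h,\max h)$.

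Now (\ref{eq:grad}) and (\ref{eq:nz}) give $\psi'(h\cdot\pi_{u,v})\ge0$ for all $u,v\in\K$. The numbers $h\cdot\pi_{u,v}$ fill the whole interval, since $\K^2$ is connected and, by (\ref{eq:loc}), $\pi_{u,v}$ can approach any point mass. This proves (A).
\end{proof}

\section{Weaker Dominance}

Throughout, put
\[
g=\wt\pi-\pi,\quad h=\wt\pi/\pi,\quad A(y)=\Cov_\pi(\one_\Gamma,y),\quad Z(s)=Q_\Gamma(s)-p,\quad \delta=\EE|Z| .
\]
Then $\PP(s)Z(s)=A(\sigma(s|\cdot))$, and
\begin{equation}\label{eq:mean}
\wt\EE[Q_\Gamma]-p=\sum_s(h\cdot\mu_s)\,\PP(s)Z(s).
\end{equation}
If $g\cdot y=cA(y)$ for all $y$, with $c\ge0$, then $\wt\pi$ is a $\Gamma$-strengthening. Recall also that under MLRP the tails $\sum_{s\ge t}\sigma(s|\theta)$ increase in $\theta$.

\medskip\noindent\textbf{Both signs.} Suppose that favorable and unfavorable sets both occur. For $\xi\in\K$, take two signals with $\sigma(1|\cdot)=\frac12+\eps\xi$. Then
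\[
\wt\EE[Q_\Gamma]-p=\frac{\eps^2\,(g\cdot\xi)\,A(\xi)}{\PP(0)\PP(1)} .
\]
Since $\K$ spans $\RR^\Theta$, Lemma \ref{l:sign} shows that every mean-optimistic prior, and hence every st-optimistic one, is a strengthening. This settles both propositions in this case.

Reversing the orders of $\Theta$ and $S$ replaces upper sets by their complements and interchanges favorable and unfavorable. So \emph{from now on we assume that no upper set is unfavorable}. Then $A\ge0$ on $\K$. The neutral sets are closed under union and intersection, because $A(\one_{U\cup V})+A(\one_{U\cap V})=A(\one_U)+A(\one_V)$.

\medskip\noindent\textbf{A rare signal.} Let $V\subsetneq U\subsetneq W$ be neutral sets, and put $K=W\setminus U$ and $K'=U\setminus V$. Let $\Y$ be the cone of functions $y\ge0$ that are increasing on $K$, decreasing on $K'$, and zero elsewhere. Given $0\ne y\in\Y$ and a small $\eps>0$, send a rare signal $*$ with probability $\eps y(\theta)$. Otherwise, announce which of the cells $\Theta\setminus W$, $K$, $K'$, $V$ contains the state (empty cells are dropped). If the cells are ranked in this order, with $*$ between $K$ and $K'$, the structure is MLRP.

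For every upper set $X$,
\[
A(\one_{K\cap X})=A(\one_{(X\cap W)\cup U})\ge0,\qquad A(\one_{K'\setminus X})=-A(\one_{(X\cap U)\cup V})\le0 .
\]
These indicators belong to $\Y$ and span $\RR^K$ and $\RR^{K'}$, and $A(\one_{\{\theta\}})\ne0$ for all $\theta$. Hence $A$ is positive at some $y\in\Y$ supported in $K$, and negative at some $y\in\Y$ supported in $K'$.

Write $h_K=\wt\pi(K)/\pi(K)$ and $h_y=(\wt\pi\cdot y)/(\pi\cdot y)$. Since $A$ vanishes on the indicator of each cell, dividing (\ref{eq:mean}) by $\eps$ and letting $\eps\to0$ shows that mean-optimism implies
\begin{equation}\label{eq:rare}
-A(y\one_K)\,h_K+A(y)\,h_y-A(y\one_{K'})\,h_{K'}\ge0 .
\end{equation}
Choosing $y$ with $A(y\one_K)=1=-A(y\one_{K'})$, we get in particular
\begin{equation}\label{eq:KK}
h_K\le h_{K'}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:st}]
Suppose that a nontrivial $U$ is neutral, and use the rare signal with $V=\emptyset$ and $W=\Theta$. The posterior of $\Gamma$ after $*$ is $p+A(y)/(\pi\cdot y)$, and after the other two signals it tends to $p$ as $\eps\to0$. So for small $\eps$ the rare signal gives the unique highest posterior if $A(y)>0$, and the unique lowest if $A(y)<0$. Thus st-optimism implies $A(y)(g\cdot y)\ge0$ on $\Y$. Since $\Y$ spans $\RR^\Theta$, Lemma \ref{l:sign} shows that $\wt\pi$ is a strengthening.

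Suppose now that all nontrivial upper sets are favorable. Write $\|\cdot\|$ for the $\ell^1$ norm and $\osc\xi=\max\xi-\min\xi$. We show that there is a constant $C$ such that, in every MLRP structure,
\begin{equation}\label{eq:ctrl}
\|\mu_s-\pi\|\le C\,(|Z(s)|+\delta)\qquad\text{for all }s .
\end{equation}
By continuity there are $\kappa,\eta>0$ such that every belief $\nu$ with $\|\nu-\pi\|\le\eta$ has full support and satisfies $\Cov_\nu(\one_\Gamma,\one_U)\ge\kappa$ for all nontrivial upper sets $U$. Consequently
\begin{equation}\label{eq:osc}
|\Cov_\nu(\one_\Gamma,\xi)|\ge\kappa\osc\xi\qquad\text{for every monotone }\xi .
\end{equation}
The tail $Y_t=\sum_{s\ge t}\sigma(s|\cdot)$ has $A(Y_t)=\sum_{s\ge t}\PP(s)Z(s)\le\delta/2$, so $\osc Y_t\le\delta/(2\kappa)$. For $\theta\le\theta'$, the difference $\sigma(s|\theta')-\sigma(s|\theta)$ changes sign at most once, from negative to positive. Therefore $\|\sigma(\cdot|\theta')-\sigma(\cdot|\theta)\|\le\delta/\kappa$.

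The graph of comparable pairs is connected; otherwise a component and its complement would be upper sets that cannot both be favorable. Hence
\[
\sum_s\PP(s)\|\mu_s-\pi\|=\sum_\theta\pi(\theta)\sum_s|\sigma(s|\theta)-\PP(s)|\le n\delta/\kappa ,
\]
and some signal $r$ has $\|\mu_r-\pi\|\le n\delta/\kappa$. If $n\delta/\kappa>\eta$, then (\ref{eq:ctrl}) holds for any $C\ge 2n/(\kappa\eta)$. Otherwise, apply (\ref{eq:osc}) with $\nu=\mu_r$ to $\xi=\mu_s/\mu_r$, which is monotone by MLRP:
\[
\|\mu_s-\mu_r\|\le\osc\xi\le|Z(s)-Z(r)|/\kappa\le(|Z(s)|+n\delta/\kappa)/\kappa .
\]
This proves (\ref{eq:ctrl}).

Let $T=\{Q_\Gamma\ge q\}$ if $q\ge p$, and $T=\{Q_\Gamma<q\}$ if $q<p$, and put $N=\sum_{s\in T}\PP(s)Z(s)$. Since $\EE Z^+=\EE Z^-=\delta/2$, we have $|N|=\sum_{s\in T}\PP(s)|Z(s)|\ge\PP(T)\delta/2$. So (\ref{eq:ctrl}) gives $\|\sum_{s\in T}\PP(s)(\mu_s-\pi)\|\le3C|N|$.

Take $h=1+b(\one_\Gamma-p)+k$, where $0<b<1/p$ and $\pi\cdot k=0$. Then
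\[
\bigl|\wt\PP(T)-\PP(T)-bN\bigr|\le3C\,|N|\max|k| .
\]
When $\max|k|\le b/(3C)$, the difference $\wt\PP(T)-\PP(T)$ weakly has the sign of $N$, which is st-optimism. These priors contain an open set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mean}]
Under (i), Proposition \ref{p:st} gives an open set of mean-optimistic priors, and for $n\ge3$ they cannot all be strengthenings.

Suppose that (i) and (ii) both fail, and let $\wt\pi$ be mean-optimistic. There is then a nontrivial neutral set. By (\ref{eq:KK}) with $V=\emptyset$ and $W=\Theta$, we have $g(U)\ge0$ for every neutral $U$. Among the neutral sets that maximize $g$, choose a minimal one, $U$. If a neutral $X$ were not nested with $U$, we would have $g(U\setminus X)>0\ge g(X\setminus U)$. This contradicts (\ref{eq:KK}) for the sets $U\cap X\subsetneq X\subsetneq U\cup X$.

So $U$ is nested with all neutral sets, and it is trivial because (ii) fails. Thus $g$ vanishes on all neutral sets. For any nontrivial neutral set, with $V=\emptyset$ and $W=\Theta$, we now have $h_K=h_{K'}=1$, and (\ref{eq:rare}) becomes $A(y)(g\cdot y)\ge0$ on $\Y$. By Lemma \ref{l:sign}, $\wt\pi$ is a strengthening.

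Finally, assume (ii), with $\Delta$ the distinguished neutral set. For $\lambda$ as in Lemma \ref{l:cov} below and small $t>0$, take
\[
h=1+t\bigl(\one_\Delta-\pi(\Delta)+\lambda(\one_\Gamma-p)\bigr).
\]
This prior is mean-optimistic by (\ref{eq:mean}) and that lemma. It has $g(\Delta)>0$, whereas every strengthening has $g(\Delta)=0$.
\end{proof}

\begin{lemma}\label{l:cov}
Suppose that no upper set is unfavorable, and that $\Delta$ is a nontrivial neutral set nested with every neutral set. Put $H(s)=\mu_s(\Delta)$. There is $\lambda$ such that $\EE[HZ]+\lambda\EE[Z^2]\ge0$ in every MLRP structure.
\end{lemma}

\begin{proof}
\emph{Paths.} Since $A\ge0$ on $\K$, Farkas' lemma gives
\[
A(y)=\sum_e w_e\,\bigl(y(e^+)-y(e^-)\bigr),\qquad w_e>0,
\]
where $e$ runs over a set of pairs $e^-<e^+$, which we call \emph{edges}. An upper set is neutral if and only if it separates no edge. A \emph{path} is a sequence of states in which each step either goes up in the order or goes down an edge, from $e^+$ to $e^-$. The states reachable from a given $\alpha\notin\Delta$ form a neutral set that is not contained in $\Delta$, and therefore contains $\Delta$. So there is a path from every $\alpha\notin\Delta$ to every $\beta\in\Delta$.

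\emph{A sequence of counterexamples.} Suppose that the lemma fails for every $\lambda=2,3,\dots$. With the posteriors held fixed, the expression is linear in the weights $\PP(s)\ge0$, which are constrained by the $n$ equations $\sum_s\PP(s)\mu_s=\pi$. Changing the weights preserves MLRP. Passing to a vertex, we may assume that each counterexample has at most $n$ signals.\footnote{This reduction is standard in Bayesian persuasion; cf.\ Kamenica and Gentzkow (2011).}

We let $\lambda\to\infty$ and pass to subsequences freely. Thus $S$ is a fixed set of consecutive integers and $\sigma$ converges. We write $a\lesssim b$ for $a=O(b)$, and we may assume of any two nonnegative quantities that either $a\gtrsim b$ or $a=o(b)$. Since $|\EE[HZ]|\le1$, we have $\delta^2\le\EE[Z^2]\to0$. Put
\[
x_\theta(s)=\frac{\sigma(s|\theta)}{\PP(s)}\le\frac1{\pi(\theta)},\qquad d_e=x_{e^+}-x_{e^-},\qquad D=\sum_e|d_e|,\qquad F_e(t)=\sum_{s\ge t}\PP(s)d_e(s).
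\]
Then $Z=\sum_ew_ed_e$ and $F_e\ge0$, with $\sum_ew_eF_e(t)\le\delta$. Hence $F_e(t)\lesssim\delta$ and $\PP(s)D(s)\lesssim\delta$. In particular, the two ends of an edge have the same limiting signal distribution.

Let $m(\theta)$ be the least median of the limit of $\sigma(\cdot|\theta)$. It increases along paths, and has a common value $m(e)$ at the two ends of an edge $e$. Moreover,
\[
\sigma(m(\theta)|\theta)\gtrsim1,\qquad \PP(m(\theta))\gtrsim1,\qquad D(m(\theta))\lesssim\delta .
\]
For $\theta\le\theta'$, MLRP applied to the signal $t$ and a median gives
\begin{equation}\label{eq:med}
x_\theta(t)\lesssim x_{\theta'}(t)\ \text{ if }t\ge m(\theta'),\qquad
x_{\theta'}(t)\lesssim x_\theta(t)\ \text{ if }t\le m(\theta).
\end{equation}

\emph{Step 1: $H$ is nearly increasing.} We claim that for $r<s$, $\alpha\notin\Delta$, and $\beta\in\Delta$,
\begin{equation}\label{eq:det}
x_\alpha(r)x_\beta(s)-x_\alpha(s)x_\beta(r)\ge-O(D'),\qquad\text{where }D'=D(r)+D(s).
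\end{equation}
Take a path $\alpha=\theta_0,\dots,\theta_k=\beta$. Put $v_i=(x_{\theta_i}(r),x_{\theta_i}(s))$ and $w=\min(|v_0|,|v_k|)$. The left side of (\ref{eq:det}) is $\det(v_0,v_k)=O(w)$, so we may assume that it is negative and that $D'=o(w)$. Iterating (\ref{eq:med}) along the path gives
\[
|v_i|+D'\ \gtrsim\ \begin{cases}|v_0|&\text{if }m(\theta_i)\le r,\\ |v_k|&\text{if }m(\theta_i)\ge s,\\ x_\alpha(s)+x_\beta(r)&\text{otherwise.}\end{cases}
\]
A negative determinant forces $x_\alpha(s)>x_\alpha(r)$ or $x_\beta(r)>x_\beta(s)$, so $|v_i|\gtrsim w$ in all cases. The polar angle of $v_i$ increases at an upward step, by MLRP, and changes by $O(D'/w)$ at a downward step. Hence $\det(v_0,v_k)\ge-O(|v_0||v_k|D'/w)\ge-O(D')$, which is (\ref{eq:det}).

The sum of the left sides of (\ref{eq:det}), with weights $\pi(\alpha)\pi(\beta)$, is $H(s)-H(r)$. So $H(r)-H(s)\le C(D(r)+D(s))$ for a constant $C$. The function $G(s)=\max_{r\le s}(H(r)-CD(r))$ is increasing and satisfies $|G-H|\le CD$.

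\emph{Step 2: a critical signal.} Summation by parts gives
\[
I:=\EE[GZ]=\sum_ew_e\sum_{t>\min S}F_e(t)\,(G(t)-G(t-1)),
\]
a sum of nonnegative terms. In a counterexample,
\[
I+\lambda\EE[Z^2]<\EE[(G-H)Z]\le\frac\lambda2\EE[Z^2]+\frac1{2\lambda}\EE[(G-H)^2].
\]
So there is a fixed signal $s$ such that, with $\eps=|G(s)-H(s)|>0$,
\[
I+\EE[Z^2]=o\bigl(\PP(s)\eps^2\bigr).
\]
It follows that $Z(s)=o(\eps)$ and $\delta=o(\eps)$, while $\eps\lesssim D(s)\lesssim1$. Call an edge \emph{large} if $|d_e(s)|\gtrsim\eps$. There are large edges, and $Z(s)=o(\eps)$ shows that $d_e(s)$ takes both signs among them.

Let $e$ be large with $d_e(s)>0$. Then $\sigma(s|e^-)\le(1-c\eps)\sigma(s|e^+)$ for a constant $c>0$, and by MLRP the same holds at all higher signals. Thus $\delta\gtrsim F_e(s)\ge c\eps\sum_{t\ge s}\sigma(t|e^+)$, and so
\begin{equation}\label{eq:tail}
\sum_{t\ge s}\sigma(t|e^+)\to0\qquad\text{and}\qquad m(e)<s .
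\end{equation}
Put $X_\pm(t)=\sum_{r<t}\sigma(r|e^\pm)$, so that $F_e=X_--X_+$. By MLRP, $X_+/X_-$ is increasing. For $m(e)<t\le s$ we have $X_-(t)\gtrsim1$, and therefore
\[
F_e(t)\ge\frac{X_-(t)}{X_-(s)}F_e(s)\gtrsim F_e(s)\ge\PP(s)d_e(s)\gtrsim\PP(s)\eps .
\]
Hence $I\gtrsim\PP(s)\eps\,(G(s)-G(m(e)))$, which gives $G(s)-G(m(e))=o(\eps)$. Since $D(m(e))\lesssim\delta=o(\eps)$, we conclude that
\begin{equation}\label{eq:same}
H(m(e))=G(s)+o(\eps).
\end{equation}
All the properties in use are preserved when we reverse the orders of $\Theta$ and $S$, replace $\Gamma$ and $\Delta$ by their complements, and replace $G$ by $1-G$. So a large edge with $d_e(s)<0$ has $m(e)>s$, and it too satisfies (\ref{eq:same}).

\emph{Step 3: the contradiction.} Take large edges $e$ and $e'$ with $d_e(s)>0>d_{e'}(s)$, and put $r=m(e)$ and $t=m(e')$, so that $r<s<t$. It is impossible that $e$ is inside $\Delta$ and $e'$ outside, since a path from $e'$ to $e$ would give $t\le r$. By the symmetry just noted, we may assume that $e$ is outside $\Delta$.

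By (\ref{eq:det}), each of the determinants for the signals $r<t$ is at least $-O(\delta)$. By (\ref{eq:same}), their weighted sum $H(t)-H(r)$ is $o(\eps)$. So each of them is $o(\eps)$. Taking $\alpha=e^+$ and summing over $\beta\in\Delta$ with weights $\pi(\beta)$ gives
\[
x_\alpha(r)H(t)-x_\alpha(t)H(r)=o(\eps).
\]
Here $x_\alpha(r)\gtrsim1$, while $x_\alpha(t)\to0$ by (\ref{eq:tail}), and $H(r)=H(t)+o(\eps)$. Therefore $H(t)=o(\eps)$. By (\ref{eq:same}), $G(s)=o(\eps)$, and $H=o(\eps)$ at the median of every large edge.

This has two consequences. First, $H(s)\gtrsim\eps$, so some $\beta\in\Delta$ has $x_\beta(s)\gtrsim\eps$. Second, $e'$ is outside $\Delta$, since otherwise $H(t)\gtrsim1$. Take a path from an end of $e'$ to $\beta$, and keep only the part after its last step down a large edge (all of it, if there is no such step). This gives a path $\theta_0,\dots,\theta_k=\beta$ on which all medians exceed $s$, and $\theta_0$ is an end of a large edge. With $t'=m(\theta_0)$ we thus have $H(t')=o(\eps)$.

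At each downward step of this path, the vector $v_i=(x_{\theta_i}(s),x_{\theta_i}(t'))$ changes by $o(\eps)$. Working backward from $\beta$ with (\ref{eq:med}), we get $x_{\theta_i}(s)\gtrsim\eps$ for all $i$. So the polar angle of $v_i$ changes by $o(1)$ at downward steps, and it increases at upward steps. The angle of $v_0$ is bounded away from $0$, because $x_{\theta_0}(t')\gtrsim1$. The same is then true of $v_k$. Hence $H(t')\gtrsim x_\beta(t')\gtrsim x_\beta(s)\gtrsim\eps$, a contradiction.
\end{proof}

\noindent\textbf{The Example.} The sets $\{4\}$ and $\{2,3,4\}$ are favorable, and $\{3,4\}$ is neutral. Apply (\ref{eq:rare}) with $K=\{1,2\}$, $K'=\{3,4\}$, and $y=\alpha\one_{\{2\}}+\beta\one_{\{3\}}$, where $\alpha,\beta\ge0$. Since
\[
h_K=1-c,\qquad h_{K'}=1+c,\qquad h(2)=1-c+2a,\qquad h(3)=1+c-2b,
\]
the inequality simplifies to $a\alpha^2+(2c-a-b)\alpha\beta+b\beta^2\ge0$. This holds for all $\alpha,\beta\ge0$ if and only if (\ref{eq:cone}) holds.

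Conversely, assume (\ref{eq:cone}). Put $d_0=\mu_s(2)-\mu_s(1)$, $d_1=\mu_s(4)-\mu_s(3)$, $H=\mu_s(\{3,4\})$, and $c_0=(\sqrt a-\sqrt b)^2/2\le c$. By (\ref{eq:mean}),
\begin{align*}
\wt\EE[Q_\Gamma]-\tfrac12&=\EE\bigl[(cH+ad_0+bd_1)(d_0+d_1)\bigr]\\
&=\EE\bigl[(\sqrt a\,d_0+\sqrt b\,d_1)^2\bigr]+(c-c_0)\,\EE\bigl[H(d_0+d_1)\bigr]\\
&\qquad+c_0\,\EE\bigl[2\mu_s(4)\,d_0+(1-2\mu_s(1))\,d_1\bigr].
\end{align*}
The functions $H$, $\mu_s(4)$, and $1-2\mu_s(1)$ increase in $s$, by Lemma \ref{l:lay}(a). For every increasing function $G$ of the signal, MLRP gives $\EE[Gd_0]=\frac14(\EE[G|\theta=2]-\EE[G|\theta=1])\ge0$, and likewise $\EE[Gd_1]\ge0$. All three terms are thus nonnegative. \qed

\end{document}
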